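\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\vv}{\mathrm v}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Pic}{Pic}

\title[Discrepancy of Weierstrass points of linear series]{Discrepancy of Weierstrass points of linear series on curves over non-Archimedean fields}
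\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth proper curve of positive genus over a complete algebraically closed non-Archimedean field of characteristic zero. We show that the Weierstrass points of any sequence of linear series $\g^r_d$ on $X$, complete or not, equidistribute according to the Zhang measure as soon as $r/d\to1$. This numerical condition is optimal, and the statement fails on every such curve in positive characteristic.

The theorem follows from explicit discrepancy bounds, which hold for each linear series and are uniform in the curve. For complete series we obtain the optimal rates of convergence: $d^{-2}$ in residue characteristic zero, and $d^{-2}\log d$ in mixed characteristic.
\end{abstract}

\section{Introduction}

On a compact Riemann surface of positive genus, the Weierstrass points of high powers of an ample line bundle become distributed according to the Arakelov measure. This is due to Mumford and Neeman~\cite{Mumford,Neeman}. Amini~\cite{Amini} proved the analogue for Berkovich curves in residue characteristic zero, where the limit is the admissible measure $\mu_{\ad}$ of Zhang~\cite{Zhang}. Both theorems concern complete linear series on a fixed curve, and Amini's comes without an error term. In this paper we compare $\mu_{\ad}$ with the Weierstrass divisor of an \emph{arbitrary} linear series, by means of inequalities with explicit constants.

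Throughout, $\K$ is an algebraically closed field, complete for a non-trivial non-Archimedean valuation $\vv=-\log|\cdot|$. Its valuation ring is $\K^\circ$, and its residue field $\kappa$ has characteristic $p\ge0$. Let $X$ be a smooth proper connected curve of genus $g\ge1$ over $\K$, and let $H$ be a $\g^r_d$ on $X$ with $r\geq1$. We write
\[N=r+1,\qquad \delta=d-r\ge1 .\]
The series $H$ is called classical if its Wronskian is non-zero, which is automatic when $\mathrm{char}(\K)$ is zero or larger than $d$. Its Weierstrass divisor $\cW$ then has degree $N(rg+\delta)$. We regard $\mu_H=\cW/\deg\cW$ as a probability measure on $X^{\an}$.

\begin{thm}\label{thm:main}
Fix the curve $X$.
\begin{enumerate}
\item Suppose $\mathrm{char}(\K)=0$. If $H_n$ is a $\g^{r_n}_{d_n}$ on $X$ and $r_n/d_n\to1$, then $\mu_{H_n}$ converges weakly to $\mu_{\ad}$ on $X^{\an}$.
\item Suppose $\mathrm{char}(\K)=0$. If $1\le r_n\le d_n-g$, $d_n\to\infty$ and $r_n/d_n\not\to1$, then this conclusion fails for some linear series $H_n$ of rank $r_n$ and degree $d_n$.
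\item Suppose $\mathrm{char}(\K)>0$. Then the conclusion fails for some classical linear series $H_n$ with $d_n\to\infty$ and $d_n-r_n=g+1$.
\end{enumerate}
\end{thm}

Amini's theorem is the case $p=0$, $H_n=H^0(X,L^{\otimes n})$ of (1). Here $H_n$ may be any subspace of codimension $o(d_n)$ in the space of sections of any line bundle of degree $d_n$.

For the quantitative statements we assume that $\mathrm{char}(\K)$ is zero or larger than $d$, and we set
\begin{equation}\label{eq:B}
B=\begin{cases}0&\text{if $p=0$ or $p>d$,}\\[2pt]
\displaystyle\binom{\delta+1}2\Bigl(\log_p\frac{2d}{\delta+1}+\frac1{p-1}\Bigr)\vv(p)&\text{otherwise.}\end{cases}
\end{equation}
Let $\Gamma$ be any skeleton of $X^{\an}$, with retraction $\tau$, Lebesgue measure $d\theta$ and Laplacian $\Delta$, and put $W=\tau_*\cW$. A \emph{test function} is a continuous piecewise $C^2$ function $f$ on $\Gamma$. We write $\|\Delta f\|$ for the total variation of the measure $\Delta f$.

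\begin{thm}\label{thm:discrepancy}
For every test function $f$,
\[\Bigl|\int f\circ\tau\,d\mu_H-\int f\,d\mu_{\ad}\Bigr|\le\frac{\delta}{rg+\delta}\int_\Gamma|f'|\,d\theta+\frac{B}{2N(rg+\delta)}\,\|\Delta f\| .\]
\end{thm}

The constants depend on $X$ only through its genus, so the curve may vary with the series. For a complete series we have $\delta\le g$, and the first coefficient is at most $1/(r+1)$. For instance, if $p=0$, the ordinary Weierstrass points of any curve of genus $g\ge2$ satisfy the bound $\frac1{g+1}\int|f'|\,d\theta$.

When $B=0$ we can also count the Weierstrass points lying over a given subset of $\Gamma$.

\begin{thm}\label{thm:count}
Suppose $p=0$ or $p>d$. Let $A\subseteq\Gamma$ be non-empty, closed and connected. Let $b$ be the number of tangent directions of $\Gamma$ leaving $A$, and let $g(A)$ be the first Betti number of $A$ plus the sum of the genera of its points. Then
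\[\delta\bigl(1-g(A)-b\bigr)\ \le\ \frac{W(A)}{N}-dg\,\mu_{\ad}(A)\ \le\ \delta\bigl(1-g(A)\bigr).\]
In particular, $|W(I)/N-dg\,\mu_{\ad}(I)|\le\delta$ for every closed segment $I$ in the interior of an edge.
\end{thm}

Taking $A$ to be a vertex gives an effective form of~\cite[Corollary 1.3]{Amini}.

For complete series the convergence is faster by a whole order. Let $\diam\Gamma$ be the largest effective resistance between two points of $\Gamma$.

\begin{thm}\label{thm:complete}
Suppose $H=H^0(X,L)$ with $H^1(X,L)=0$, so that $\delta=g$ and $\deg W=gN^2$. Then $W=gN^2\mu_{\ad}+\Delta u$ for a function $u$ with
\[\max u-\min u\le g^2\diam\Gamma+B.\]
Consequently, for every test function $f$,
\[\Bigl|\int f\circ\tau\,d\mu_H-\int f\,d\mu_{\ad}\Bigr|\le\frac{g^2\diam\Gamma+B}{2gN^2}\,\|\Delta f\| .\]
\end{thm}

\begin{remark}\label{rem:sharp}
These bounds are sharp in the following senses; see Section~\ref{sec:proof}. On every curve and for all $\delta\geq g$, the first coefficient in Theorem~\ref{thm:discrepancy} cannot be taken below $(\delta-g)/(rg+\delta)$. Both inequalities of Theorem~\ref{thm:count} are optimal on Tate curves, for all $r$ and $d$. The order $N^{-2}$ in Theorem~\ref{thm:complete} cannot be improved on any curve. On a $p$-adic Tate curve, the oscillation of $u$ reaches $B$ for $d=p^k$.

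We do not determine which measures occur as limits when $r_n/d_n$ tends to a number smaller than one.
\end{remark}

Apart from~\cite{Amini}, the closest earlier results are the following. Richman~\cite[Theorem C]{Richman} considers divisors on a metric graph whose tropical Weierstrass locus is finite. He counts the points of this locus on a segment, with an error between $-2g$ and $g+2$. Theorem~\ref{thm:count} is an algebraic counterpart of that estimate, with no finiteness or completeness assumption. Amini, Gierczak and Richman~\cite{AGR} express $W(A)$ through the slopes of the tropicalized series, when $A$ meets the tropical Weierstrass locus in a union of its components. Their formula holds in any residue characteristic, and also covers incomplete series. Our bounds require no knowledge of these slopes.

\medskip

As in~\cite{Amini,AGR}, we start from the slope formula for the Wronskian. We then compare the norms of the Wronskian at two points of $\Gamma$, using a basis of $H$ which is orthogonal at both. A dimension count shows that the product of the norms of this basis is Lipschitz for the resistance metric. This replaces the limit linear series and Okounkov bodies of~\cite{Amini}, and is done in Section~\ref{sec:reduction}.

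In mixed characteristic the Wronskian can be much smaller than that product, because the reduction of $H$ need not be classical. Section~\ref{sec:local} shows that the loss is at most $B$. The bound is governed by $\delta$ rather than by the size $N$ of the determinant. For $r=1$ the loss is the different function of Cohen, Temkin and Trushin~\cite{CTT}. One step of the proof, Lemma~\ref{lem:interp}, adapts the factorization argument of Dwork and Robba~\cite{DR}.

The theta divisor is used only for Theorem~\ref{thm:complete}, in Section~\ref{sec:complete}. Its relevance to Weierstrass points goes back to~\cite{Mumford,Neeman}, and the determinant identity we use is a non-Archimedean form of one in~\cite{Faltings}; compare also~\cite{Burnol}.

We first collect the standard facts that we need.

\subsection{Weierstrass divisor}
Write $L=\cO(\cD)$ and view $H\subseteq H^0(X,L)$ inside $\K(X)$. For a basis $h_0,\dots,h_r$ and a local coordinate $t$, with Hasse derivatives $\partial_t^{(k)}$, the Wronskian is
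\[\Wr=\det\bigl(\partial_t^{(k)}h_i\bigr)_{0\le k,i\le r}\,(dt)^{\binom N2}.\]
It is independent of $t$, and a change of basis multiplies it by a constant. If it is non-zero, then $\cW=N\cD+\div\Wr$; see~\cite{SV}.

\subsection{Berkovich curves}
We refer to~\cite{BPR} for skeleta. We may assume that $\Gamma$ has at least one edge. Divisors on $\Gamma$ are identified with measures, and $(x)$ is the Dirac mass at $x$. The Laplacian is
\[\Delta F=-F''d\theta-\sum_x\Bigl(\sum_\nu d_\nu F(x)\Bigr)(x),\]
where $\nu$ runs over the tangent directions of $\Gamma$ at $x$. Put
\[D=\tau_*\cD,\qquad K=\sum_x\bigl(2g_x-2+\val(x)\bigr)(x),\]
where $g_x$ is the genus of $x$ and $\val(x)$ its valence.

Let $\omega\ne0$ be a rational section of $\Omega_X^{\otimes n}$, $n\geq0$. The dualizing sheaf of a semistable model defines a norm $\|\omega\|$, and $\log\|\omega\|$ is continuous and piecewise affine on $\Gamma$. On an annulus with coordinate $t$ we have $\|f\,(dt/t)^n\|=|f|$. The slope formula~\cite[\S2]{KRZ} reads
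\begin{equation}\label{eq:slope}
\tau_*\div\omega=nK-\Delta\log\|\omega\| .
\end{equation}

At a point $x$ of type II, the reduction of $H$ has dimension $N$ over $\kappa$~\cite{AB}. Equivalently, $H$ has an orthonormal basis for $|\cdot|_x$. At two points $x,y$ of type II the unit balls are therefore free $\K^\circ$-modules. Their transition matrix can be diagonalized by row and column operations over $\K^\circ$. Hence \emph{$H$ has a basis which is orthogonal both at $x$ and at $y$}.

\subsection{Resistance and Zhang's measure}
The effective resistance $R(x,y)$ is a metric on $\Gamma$, bounded above by the path distance. We extend it linearly to divisors in each variable. For an edge $e$ of length $\ell_e$, let $\rho_e\in(0,\infty]$ be the resistance between its ends in $\Gamma\setminus e$. Zhang's measure~\cite{Zhang} is given by
\[g\,\mu_{\ad}=\sum_xg_x\,(x)+\sum_e\frac{d\theta|_e}{\ell_e+\rho_e}.\]
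As a measure on $X^{\an}$ it is independent of $\Gamma$. By a theorem of Chinburg and Rumely~\cite{CR,BR}, for every $z\in\Gamma$,
\begin{equation}\label{eq:CR}
\tfrac12\Delta R(z,\cdot)=\mu_0-(z),\qquad\text{where}\quad\mu_0=g\,\mu_{\ad}-\tfrac12K.
\end{equation}
Thus the function $u_0=\frac12\int R(z,\cdot)\,d\mu_{\ad}(z)$ satisfies
\begin{equation}\label{eq:u0}
\Delta u_0=\mu_0-\mu_{\ad},\qquad|u_0(x)-u_0(y)|\le\tfrac12R(x,y).
\end{equation}

\section{Wronskians on annuli}\label{sec:local}

Let $\M$ be the fraction field of the ring of analytic functions on an annulus $\rho<|t|<\rho^{-1}$. We give it the absolute value $|\cdot|$ of the point $|t|=1$ of the skeleton. Its residue field is $\kappa(t)$. Put
\[\vartheta_k=t^k\partial_t^{(k)},\qquad\vartheta=\vartheta_1,\qquad\text{so that}\quad\vartheta_kt^n=\binom nkt^n .\]
Each $f\in\M$ has a Laurent expansion on some annulus $\rho'<|t|<1$, and $|f|$ is the limit of its Gauss norms as the radius tends to $1$. Hence, for $\alpha\in\K$,
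\begin{equation}\label{eq:basic}
|\vartheta_kf|\le|f|,\qquad|(\vartheta+\alpha)f|\ge\inf_{n\in\ZZ}|\alpha+n|\cdot|f| .
\end{equation}
The operators $\vartheta_k$ commute with reduction to $\kappa(t)$.

Let $H\subset\M$ be a $\K$-subspace of dimension $N=r+1$. We say that $H$ has \emph{width at most $d$} if it has a basis $h_0,\dots,h_r$ with $|h_i|=1$ whose reductions have orders
\[s_0<s_1<\dots<s_r\le s_0+d\]
at $t=0$. Such a basis is orthonormal. The number
\[w(H)=\bigl|\det(\vartheta_kh_i)_{0\le k,i\le r}\bigr|\le1\]
is the same for all orthonormal bases.

\begin{thm}\label{thm:local}
Suppose that $H$ has width at most $d$, and that $\mathrm{char}(\K)$ is zero or larger than $d\geq 1$. Then $w(H)\ge e^{-B}$, where $B$ is given by~\eqref{eq:B} with $\delta=d-r$.
\end{thm}

For a set $I$ of $N$ non-negative integers, the reduction of $\det(\vartheta_kh_i)_{k\in I}$ is
\begin{equation}\label{eq:leading}
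t^{s_0+\dots+s_r}\Bigl(\det\tbinom{s_i}k_{k\in I,\,0\le i\le r}+O(t)\Bigr).
\end{equation}
For $I=\{0,\dots,r\}$ the determinant of binomial coefficients is $\prod_{i<j}(s_j-s_i)/(j-i)$. It is non-zero in $\kappa$ if $p=0$, if $p>d$, or if $\delta=0$. In these cases $w(H)=1$. For the rest of the section we assume $\mathrm{char}(\K)=0$ and $p>0$.

\subsection{Products of differential operators}
For $\Phi=\sum c_k\vartheta_k$ with $c_k\in\M$, put $\|\Phi\|=\max|c_k|$. Then $|\Phi f|\le\|\Phi\|\,|f|$. If $n$ is the least index with $|c_n|=\|\Phi\|$, then $|\Phi t^n|=\|\Phi\|$. So $\|\cdot\|$ is the operator norm on $\M$, and in particular it is submultiplicative. We need a bound in the opposite direction.

For $\alpha\in\K^\circ$, differential operators act on the space of symbols $t^\alpha f$, $f\in\M$, by the rule $\vartheta(t^\alpha f)=t^\alpha(\vartheta+\alpha)f$. We put $|t^\alpha f|=|f|$.

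\begin{lemma}\label{lem:interp}
Let $0<\eta\le1$, and let $\alpha_0,\dots,\alpha_j\in\K^\circ$ satisfy $|\alpha_i-\alpha_{i'}+n|\ge\eta$ for all $i\ne i'$ and all $n\in\ZZ$. Let $v_i\in t^{\alpha_i}\M$ be non-zero. Then every operator $\Psi$ of order at most $j$ satisfies
\[\|\Psi\|\le\eta^{-j}\max_i\frac{|\Psi v_i|}{|v_i|}.\]
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Let $C$ be the maximum on the right, and write $v_i=t^{\alpha_i}f_i$. The operator $\nabla=\vartheta-(\vartheta v_0)/v_0$ has coefficients in $\M$, has norm $1$, and kills $v_0$. Division gives $\Psi=\Psi_1\nabla+c$, with $\Psi_1$ of order at most $j-1$ and $c=(\Psi v_0)/v_0$. Thus $|c|\le C$. For $i\ge1$,
\[\nabla v_i=t^{\alpha_i}f_0\,(\vartheta+\alpha_i-\alpha_0)(f_i/f_0),\]
so $|\nabla v_i|\ge\eta|v_i|$ by~\eqref{eq:basic}. It follows that
\[|\Psi_1\nabla v_i|\le C|v_i|\le C\eta^{-1}|\nabla v_i|.\]
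The induction hypothesis, applied to $\nabla v_1,\dots,\nabla v_j$, gives $\|\Psi_1\|\le C\eta^{-j}$. Finally $\|\Psi\|\le\max(\|\Psi_1\|,|c|)$.
\end{proof}

Fix an integer $m\ge0$, to be chosen later, and put
\[\gamma_j=|p|^{\,mj+\frac d{p^m(p-1)}}.\]

\begin{lemma}\label{lem:product}
If $\Psi$ has order at most $\delta$ and $\Phi$ has order at most $d-\delta$, then
\[\|\Psi\Phi\|\ge\gamma_\delta\,\|\Psi\|\,\|\Phi\|.\]
\end{lemma}

\begin{proof}
We may assume $\Phi=\sum c_k\vartheta_k\neq0$. Choose an integer $n$ with $|\Phi t^n|=\|\Phi\|$. The polynomial
\[\sum_kc_k\binom{n+p^mz}k\in\M[z]\]
has a constant term of absolute value $\|\Phi\|$. Therefore its value at $z\in\K^\circ$ has absolute value at least $\|\Phi\|$, except for $z$ in finitely many residue classes. Since $\kappa$ is infinite, we can choose $z_0,\dots,z_\delta$ outside these classes, with residues that are distinct modulo $\mathbb F_p$. Put $\alpha_i=n+p^mz_i$ and $v_i=\Phi t^{\alpha_i}$. Then $|v_i|\ge\|\Phi\|$, and Lemma~\ref{lem:interp} applies with $\eta=|p|^m$.

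We next recall a classical estimate for binomial coefficients (compare~\cite{Amice}). For $a\le m$, at least $\lfloor k/p^a\rfloor$ of the factors $\alpha_i,\alpha_i-1,\dots,\alpha_i-k+1$ are divisible by $p^a$. Legendre's formula for $k!$ then gives, for $k\le d$,
\[\vv\binom{\alpha_i}k\ge-\vv(p)\sum_{a>m}\Bigl\lfloor\frac k{p^a}\Bigr\rfloor\ge-\frac{d\,\vv(p)}{p^m(p-1)}.\]
As $\Psi\Phi$ has order at most $d$, we obtain $|\Psi v_i|=|\Psi\Phi\,t^{\alpha_i}|\le\gamma_0^{-1}\|\Psi\Phi\|$. Hence
\[\|\Psi\|\le|p|^{-m\delta}\,\gamma_0^{-1}\,\|\Psi\Phi\|/\|\Phi\|.\qedhere\]
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:inverse}
Let $H$ have width at most $d$, with basis $h_0,\dots,h_r$ as above, and let $\delta=d-r$. Every operator $\Phi$ of order at most $r$ satisfies $\max_i|\Phi h_i|\ge\gamma_\delta\|\Phi\|$.
\end{lemma}

\begin{proof}
The series $(1+T)^{s_i}$ are linearly independent in $\kappa[[T]]/(T^{d+1})$. Indeed, after division by $(1+T)^{s_0}$ they become polynomials of distinct degrees, all at most $d$. By~\eqref{eq:leading}, there is therefore a set $I\subseteq\{0,\dots,d\}$ of size $N$ such that $(\vartheta_kh_i)_{k\in I}$ is invertible over the valuation ring of $\M$.

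The complement of $I$ in $\{0,\dots,d\}$ has $\delta$ elements. The operators $\Psi$ of order at most $\delta$ form a left $\M$-vector space of dimension $\delta+1$, and $\Psi\mapsto\Psi\Phi$ is linear. So there is such a $\Psi\ne0$ for which $\Psi\Phi$ involves only the $\vartheta_k$ with $k\in I$. By Lemma~\ref{lem:product} and the choice of $I$,
\[\gamma_\delta\|\Psi\|\,\|\Phi\|\le\|\Psi\Phi\|=\max_i|\Psi\Phi h_i|\le\|\Psi\|\max_i|\Phi h_i|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Keeping $d$ and $m$ fixed, we show by induction on $\delta$ that $w(H)\ge\gamma_1\cdots\gamma_\delta$. The case $\delta=0$ was treated above.

Let $\delta\ge1$, and choose an integer $s\in[s_0,s_0+d]$ different from all the $s_i$. The space $H'=H\oplus\K t^s$ has dimension $N+1$ and width at most $d$, and $h_0,\dots,h_r,t^s$ is an orthonormal basis of it. By Lemma~\ref{lem:inverse}, the map $\Phi\mapsto(\Phi h_i)_i$ from operators of order at most $r$ to $\M^N$ is injective, hence bijective. So there is such a $\Phi$ with $\Phi h_i=\vartheta_Nh_i$ for all $i$, and the same lemma gives $\|\Phi\|\le\gamma_\delta^{-1}$. Replacing the row $\vartheta_N$ by $\vartheta_N-\Phi$ in the determinant defining $w(H')$, we find
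\[w(H')=w(H)\,|(\vartheta_N-\Phi)t^s|\le\gamma_\delta^{-1}w(H).\]
This completes the induction.

Now let $\delta\ge1$ and $\xi=2d/(\delta+1)\ge1$. We have proved
\[-\log w(H)\le\binom{\delta+1}2\Bigl(m+\frac{\xi}{p^m(p-1)}\Bigr)\vv(p).\]
Choose $m$ so that $\xi=p^{m+\beta}$ with $0\le\beta<1$. By convexity $p^\beta\le1+\beta(p-1)$, so the term in parentheses is at most $\log_p\xi+\frac1{p-1}$.
\end{proof}

\begin{remark}
For fixed $\delta$, the coefficient of $\log_pd$ in Theorem~\ref{thm:local} is optimal. Let $q=p^k>\delta$. Let $H$ be spanned by the monomials $t^s$ with $0\le s<(\delta+1)q$ and $s\not\equiv-1\pmod q$, so that $d=(\delta+1)q-2$. Then $-\log w(H)/\vv(p)$ is the sum over $a\ge1$ of the number of pairs of exponents congruent modulo $p^a$, minus the same number for $\{0,\dots,r\}$. Each term is non-negative, and it equals $\binom{\delta+1}2$ when $\delta<p^a\le q$. Hence $-\log w(H)\ge\binom{\delta+1}2\log_p\bigl(q/(\delta+1)\bigr)\vv(p)$.
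\end{remark}

\section{Reduction of Weierstrass divisors}\label{sec:reduction}

We return to a $\g^r_d$ $H$ on $X$, with $\mathrm{char}(\K)$ zero or larger than $d$. Theorems~\ref{thm:discrepancy} and~\ref{thm:count} both come from the following description of $W$.

\begin{thm}\label{thm:potential}
There is a continuous piecewise quadratic function $U$ on $\Gamma$ such that
\[W=N\bigl(rg\,\mu_{\ad}+\delta\,\mu_0\bigr)+\Delta U\qquad\text{and}\qquad|U(x)-U(y)|\le\frac{N\delta}2R(x,y)+B\]
for all $x,y\in\Gamma$.
\end{thm}

\subsection{Comparison of two points}
For $f\in H$ and $x\in\Gamma$, put $\|f\|_x=|f|_x\,e^{R(D,x)/2}$. If $f\ne0$, then $E_f=\tau_*(\cD+\div f)$ is effective of degree $d$. By~\eqref{eq:slope} and~\eqref{eq:CR},
\begin{equation}\label{eq:norm}
\log\|f\|_x=\tfrac12R(E_f,x)+\const .
\end{equation}

Call a point of $\Gamma$ \emph{ordinary} if it has type II and lies in the interior of an edge. Ordinary points are dense in $\Gamma$.

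\begin{lemma}\label{lem:psi}
Let $x$ be ordinary, and let $\Wr$ be the Wronskian of a basis $h_0,\dots,h_r$ which is orthogonal at $x$. Then
\[\psi(x):=-\log\|\Wr\|_x+\sum_i\log|h_i|_x\in[0,B].\]
\end{lemma}

\begin{proof}
Choose an annulus around $x$ with a coordinate $t$ such that $|t|_x=1$. This embeds $H$ in the field $\M$ of Section~\ref{sec:local}. The reduction of $H$ has a basis with distinct orders $s_0<\dots<s_r$ at $t=0$. Lift it to $f_0,\dots,f_r\in H$. The integer $s_r-s_0$ is a slope of $-\log|f_r/f_0|$ on $\Gamma$, and this function is $d$-Lipschitz by~\eqref{eq:norm}. So $H$ has width at most $d$.

Since $\Wr=\det(\vartheta_kh_i)\,(dt/t)^{\binom N2}$, we have $\psi(x)=-\log w(H)$. Theorem~\ref{thm:local} applies.
\end{proof}

\begin{lemma}\label{lem:twopoints}
Let $x,y$ be ordinary, and let $h_0,\dots,h_r$ be orthogonal at both. Then
\[\Bigl|\sum_i\log\frac{\|h_i\|_x}{\|h_i\|_y}\Bigr|\le\frac{N\delta}2R(x,y).\]
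\end{lemma}

\begin{proof}
For $f\ne0$ put $\sigma(f)=\log(\|f\|_x/\|f\|_y)$. Order the basis so that $\sigma(h_0)\le\dots\le\sigma(h_r)$. By~\eqref{eq:norm},
\[\sigma(f)=\frac12\sum_zE_f(z)\bigl(R(z,x)-R(z,y)\bigr).\]
The last factor is at least $-R(x,y)$, and it equals $R(x,y)$ for $z=y$.

Choose $Q\in X(\K)$ with $\tau(Q)=y$. The span of $h_0,\dots,h_i$ has dimension $i+1$, so it contains some $f\ne0$ with $\cD+\div f\ge iQ$. Orthogonality gives $\sigma(f)\le\sigma(h_i)$. Therefore
\[\sigma(h_i)\ge\sigma(f)\ge\tfrac12\bigl(i-(d-i)\bigr)R(x,y).\]
Summing over $i$ gives $\sum_i\sigma(h_i)\ge-\frac12N\delta R(x,y)$. Exchanging $x$ and $y$ gives the other inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Put $U=-\log\|\Wr\|-\frac N2R(D,\cdot)$. By~\eqref{eq:slope},
\begin{equation}\label{eq:W}
W=ND+\tbinom N2K-\Delta\log\|\Wr\| .
\end{equation}
Using~\eqref{eq:CR} and $K=2g\mu_{\ad}-2\mu_0$, we get
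\[W-\Delta U=\tbinom N2K+Nd\,\mu_0=N(rg\,\mu_{\ad}+\delta\mu_0).\]
By continuity it suffices to prove the inequality for ordinary $x$ and $y$. A change of basis only adds a constant to $U$, so we may use a basis which is orthogonal at both points. At each of them $U=\psi-\sum_i\log\|h_i\|$. Now apply Lemmas~\ref{lem:psi} and~\ref{lem:twopoints}.
\end{proof}

\subsection{Discrepancy bounds}

\begin{proof}[Proof of Theorem~\ref{thm:discrepancy}]
Put
\[u=\frac{U+N\delta u_0}{\deg W},\qquad\varepsilon=\frac\delta{rg+\delta},\qquad\varepsilon'=\frac B{\deg W}.\]
By Theorem~\ref{thm:potential} and~\eqref{eq:u0},
\[\Delta u=\tau_*\mu_H-\mu_{\ad},\qquad|u(x)-u(y)|\le\varepsilon R(x,y)+\varepsilon'.\]
The function $u_1(x)=\min_y\bigl(u(y)+\varepsilon R(x,y)\bigr)$ is $\varepsilon$-Lipschitz for the path distance, and $0\le u-u_1\le\varepsilon'$. Since $\Delta f$ has total mass zero, integration by parts gives
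\[\int f\,\Delta u=\int u\,\Delta f=\int u_1'f'\,d\theta+\int\bigl(u-u_1-\tfrac12\varepsilon'\bigr)\,\Delta f .\]
The two terms are bounded in absolute value by $\varepsilon\int|f'|\,d\theta$ and $\frac12\varepsilon'\|\Delta f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Here $B=0$, so all slopes of $U$ are at most $N\delta/2$ in absolute value. The number $-\Delta U(A)$ is the sum of the slopes of $U$ along the $b$ directions leaving $A$. Hence $|\Delta U(A)|\le Nb\delta/2$. By~\eqref{eq:CR}, Theorem~\ref{thm:potential} can be written as
\[\frac WN=dg\,\mu_{\ad}-\frac\delta2K+\frac1N\Delta U.\]
Evaluate on $A$, and use $K(A)=2g(A)-2+b$.
\end{proof}

\section{Complete linear series}\label{sec:complete}

In this section $H=H^0(X,L)$ and $H^1(X,L)=0$, so that $N=d-g+1$.

\subsection{The Green function and the theta divisor}
Let $G$ be the Green function of $\mu_{\ad}$ on $\Gamma$. It is determined by $\Delta G(x,\cdot)=(x)-\mu_{\ad}$ and $\int G(x,\cdot)\,d\mu_{\ad}=0$. By~\eqref{eq:CR} and~\eqref{eq:u0},
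\[G(x,y)=u_0(x)+u_0(y)-\tfrac12R(x,y)+\const.\]
It follows that
\begin{equation}\label{eq:G}
|G(z,x)-G(z,y)|\le R(x,y),\qquad G(x,x)+G(K,x)=c_0,
\end{equation}
where $c_0$ is a constant. The second identity is Zhang's admissibility condition.

For distinct $P,Q\in X(\K)$ put
\[G(P,Q)=G(\tau P,\tau Q)+i(P,Q),\]
where $i(P,Q)\ge0$ is the length of the common part of the paths from $P$ and from $Q$ to $\Gamma$. It vanishes when $P$ and $Q$ lie in different components of $X^{\an}\setminus\Gamma$. The number $G(P,Q)$ does not change when $\Gamma$ is enlarged. Applying~\eqref{eq:slope} on large skeleta, we get, for $f\in\K(X)^\times$,
\begin{equation}\label{eq:principal}
-\log|f(P)|=G(\div f,P)+\const .
\end{equation}

Let $\Theta\subset\Pic^{g-1}(X)$ be the divisor of effective classes. The next lemma is a form of the admissibility of the theta metric in~\cite{Zhang}. We include a proof because $\K$ is not discretely valued.

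\begin{lemma}\label{lem:theta}
There is a real function $\lambda$ on $\Pic^{g-1}(X)(\K)\setminus\Theta$ with the following property. If a class $A$ of degree $g$ contains a unique effective divisor $\cE$, then
\[\varphi_A(P)=\lambda(A-P)-G(\cE,P)\]
is constant on $X(\K)\setminus\cE$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a N\'eron function of $\Theta$. We use three standard facts; see~\cite[Chapter 11]{Lang} and~\cite[Chapter 9]{BG}.
\begin{enumerate}
\item[(a)] N\'eron functions are unique up to a constant, and are compatible with translations and automorphisms. As the involution $M\mapsto\Omega_X-M$ preserves $\Theta$, it preserves $\lambda$.
\item[(b)] N\'eron's local symbol is the unique symmetric biadditive pairing on disjoint divisors of degree zero such that $\langle\div f,Z\rangle=-\log|f(Z)|$, and such that $P\mapsto\langle Z,P-P_0\rangle$ is a Weil function for $Z$.
\item[(c)] This symbol is computed by pulling back N\'eron functions of algebraically trivial divisors on the Jacobian.
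\end{enumerate}
The pairing $G$ has the properties in (b), so it agrees with N\'eron's symbol. By Riemann's theorem, $\cE$ is the pullback of $\Theta$ under $P\mapsto A-P$. Hence (c) shows that $\varphi_A-\varphi_{A'}$ is constant on its domain, for any two classes $A,A'$ as in the statement.

Fix $A$, and fix distinct points $P,Q\notin\cE$. Put $A'=\Omega_X-A+P+Q$. The classes $A'-P$ and $A'-Q$ are dual to $A-Q$ and $A-P$, so they are not effective. Thus $A'$ contains a unique effective divisor $\cE'$, and $P,Q\notin\cE'$. Moreover $\cE+\cE'-P-Q$ is the divisor of a differential $\omega$.

Enlarge $\Gamma$ so that $x=\tau P$ and $y=\tau Q$ bound small disjoint discs around $P$ and $Q$ which miss $\cE+\cE'$. Then $\|\omega\|_x$ and $\|\omega\|_y$ are the absolute values of the two residues of $\omega$, so they are equal. By~\eqref{eq:slope},
\[-\log\|\omega\|=G\bigl(\tau_*(\cE+\cE')-(x)-(y)-K,\ \cdot\,\bigr)+\const.\]
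Evaluating at $x$ and $y$, and using~\eqref{eq:G}, we get $G(\cE+\cE',P)=G(\cE+\cE',Q)$. Together with (a), this gives
\[\varphi_{A'}(P)-\varphi_{A'}(Q)=-\bigl(\varphi_A(P)-\varphi_A(Q)\bigr).\]
Since $\varphi_A-\varphi_{A'}$ is constant, both sides vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complete}}
Put
\[u=-\log\|\Wr\|+N\,G(D,\cdot)+\tbinom N2G(K,\cdot).\]
By~\eqref{eq:W}, $\Delta u=W-gN^2\mu_{\ad}$. It suffices to bound $u(x)-u(y)$ for ordinary points $x,y$. We compute $\Wr$ in a basis $h_0,\dots,h_r$ which is orthogonal at both.

Let $\cU\subset X(\K)^N$ be the set of tuples $\mathbf P=(P_1,\dots,P_N)$ of distinct points outside the support of $\cD$ with $\det(h_i(P_j))\ne0$. The last condition means that $L-\sum P_j\notin\Theta$. On this non-empty Zariski open set, define
\[T(\mathbf P)=-\log\bigl|\det(h_i(P_j))\bigr|+\sum_jG(\cD,P_j)-\sum_{j<k}G(P_j,P_k).\]

\emph{Step 1: the difference $T(\mathbf P)-\lambda(L-\sum P_j)$ is constant on $\cU$.}
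Fix $P_2,\dots,P_N$. As a function of $P_1$, the determinant is an element $f\in H$ with $\cD+\div f=P_2+\dots+P_N+\cE$. Here $\cE$ is the unique effective divisor in the class $L-P_2-\dots-P_N$, which has degree $g$. By~\eqref{eq:principal}, $T=G(\cE,P_1)+\const$. So by Lemma~\ref{lem:theta} the difference does not depend on $P_1$. The same holds for each coordinate. Any two points of $\cU$ can be joined to a general third one by changing one coordinate at a time inside $\cU$, and the claim follows.

\emph{Step 2: the minimum of $T$ over $x$.}
Call a component of $X^{\an}\setminus\Gamma$ a \emph{free ball} if it retracts to $x$ and does not meet $\cD$. There are infinitely many free balls. Let $\cU_x\subset\cU$ consist of the tuples whose points lie in distinct free balls. For such a tuple $|h_i(P_j)|\le|h_i|_x$, so $|\det(h_i(P_j))|\le\prod_i|h_i|_x$. Equality holds for a general choice of the balls, because the reductions of the $h_i$ are linearly independent. Hence
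\[T_x:=\min_{\cU_x}T=-\sum_i\log|h_i|_x+N\,G(D,x)-\tbinom N2G(x,x).\]
By~\eqref{eq:G}, this gives
\begin{equation}\label{eq:uT}
u(x)=T_x+\psi(x)+\tbinom N2c_0 ,
\end{equation}
and the same holds at $y$.

\emph{Step 3: $T_x\le T(\mathbf Q)+g^2\diam\Gamma$ for every $\mathbf Q\in\cU$.}
Let $n=\min(g,N)$, and choose $P_{n+1},\dots,P_N$ in distinct free balls. There are points $Q'_1,\dots,Q'_n$ with
\[Q_1+\dots+Q_N\sim Q_1'+\dots+Q_n'+P_{n+1}+\dots+P_N.\]
This is trivial if $n=N$, and otherwise it holds because every class of degree $g$ is effective.

We now replace the points $Q'_j$ one at a time. Before each replacement, the current class of degree $g-1$ has the form $A-Q_j'\notin\Theta$. So $A$ contains a unique effective divisor $\cE$, and $Q_j'\notin\cE$. Choose $P_j$ in a free ball which has not been used yet and does not meet $\cE$. Then $A-P_j\notin\Theta$. By Lemma~\ref{lem:theta} and~\eqref{eq:G},
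\begin{align*}
\lambda(A-P_j)-\lambda(A-Q'_j)&=G(\cE,P_j)-G(\cE,Q_j')\\
&\le G(\tau_*\cE,x)-G(\tau_*\cE,\tau Q'_j)\ \le\ g\diam\Gamma .
\end{align*}
After $n\le g$ replacements we reach a tuple $\mathbf P\in\cU_x$. Step 1 then gives the claim.

Step 3 implies $T_x\le T_y+g^2\diam\Gamma$. By~\eqref{eq:uT} and Lemma~\ref{lem:psi}, we conclude that $u(x)-u(y)\le g^2\diam\Gamma+B$. The bound for test functions follows from
\[\int f\,\Delta u=\int\Bigl(u-\frac{\max u+\min u}2\Bigr)\Delta f.\]
This proves Theorem~\ref{thm:complete}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The only missing ingredient is a construction in positive characteristic.

\begin{prop}\label{prop:charp}
Suppose $\mathrm{char}(\K)=p>0$. Let $q=p^k$ with $k\ge1$, and let $P\in X(\K)$. There is a classical $\g^{q-1}_{q+g}$ on $X$ whose Weierstrass divisor has multiplicity at least $q^2$ at $P$.
\end{prop}

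\begin{proof}
Choose $L$ of degree $q+g$ such that $H^1(X,L(-qQ))=0$ for all $Q\in X(\K)$. This is possible: the condition fails only if $\Omega_X-L+qQ$ is effective of degree $g-2$ for some $Q$, and such $L$ form a family of dimension at most $g-1$. Then $H^1(X,L)=0$, and $V=H^0(X,L)$ has dimension $q+1$.

Let $F:X\to X'$ be the relative Frobenius of degree $q$. The vector bundle $\mathcal F=F_*L$ has rank $q$, and its fibre at $F(Q)$ is $H^0(L|_{qQ})$. So $\mathcal F$ is generated by $V$.

Let $H\subset V$ be a hyperplane. The cokernel of $H\otimes\cO_{X'}\to\mathcal F$ is a quotient of $\cO_{X'}$. If it were all of $\cO_{X'}$, then $H^1(X',\mathcal F)=H^1(X,L)=0$ would surject onto $H^1(X',\cO_{X'})\ne0$. So the cokernel is torsion, and the determinant of this map is non-zero. The determinants arise from a linear map
\[\textstyle\bigwedge^qV\longrightarrow H^0(X',\det\mathcal F).\]
Its source has dimension $q+1$, and every non-zero element of the source is decomposable. We can therefore choose $H$ so that its determinant vanishes to order at least $q$ at $F(P)$.

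Trivialize $L$ near $P$, and take a local parameter $t$ there. Expand a basis of $H$ as $h_i=\sum_{a<q}t^ah_{ia}$ with $h_{ia}\in\K[[t^q]]$. For $j<q$ the operator $\partial_t^{(j)}$ is $\K[[t^q]]$-linear, and the matrix $(\partial_t^{(j)}t^a)_{j,a<q}$ is unitriangular. Hence $\det(\partial_t^{(j)}h_i)=\det(h_{ia})$. The right side is the determinant considered above. It is non-zero, and it is divisible by $(t^q)^q$.
\end{proof}

Given $P\in X(\K)$, attach to a skeleton a segment $[x,y]$ pointing towards $P$, so that $\tau(P)=y$. Let $f_P$ be the function which increases affinely from $0$ to $1$ on $[x,y]$ and vanishes elsewhere. Then
\begin{equation}\label{eq:ramp}
\int|f_P'|\,d\theta=1,\qquad\int f_P\,d\mu_{\ad}=0,\qquad\int f_P\circ\tau\,d\mu_H\ge\mu_H(\{P\}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The functions $f\circ\tau$, with $f$ piecewise affine on some skeleton, are dense in the space of continuous functions on $X^{\an}$. So it suffices to see that both coefficients in Theorem~\ref{thm:discrepancy} tend to zero. Put $\epsilon=\delta/d$, which tends to zero. The first coefficient is $O(\epsilon)$, and the second is $O(\epsilon^2\log(1/\epsilon))$.

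(2) Given $r\ge1$ and $\delta\ge g$, take a non-special line bundle $L_0$ of degree $r+g$. View $H=H^0(X,L_0)$ as a $\g^r_d$ in $L_0((\delta-g)P)$. Then $\cW\ge N(\delta-g)P$, so
\begin{equation}\label{eq:base}
\mu_H(\{P\})\ge\frac{\delta-g}{rg+\delta}\ge\frac{\delta-g}{gd}.
\end{equation}
Under the hypotheses of (2) the right side does not tend to zero. We conclude by~\eqref{eq:ramp}.

(3) The series of Proposition~\ref{prop:charp} have $\delta=g+1$ and $\deg\cW=q(qg+1)$. So $\mu_H(\{P\})\ge q/(qg+1)$, which tends to $1/g$ as $q\to\infty$. Again we conclude by~\eqref{eq:ramp}.
\end{proof}

\begin{proof}[Proof of the assertions in Remark~\ref{rem:sharp}]
For Theorem~\ref{thm:discrepancy}, combine~\eqref{eq:ramp} and~\eqref{eq:base}.

For Theorem~\ref{thm:count}, let $X$ be a Tate curve with origin $O$, and let $\Gamma$ be its circle. Take $H=H^0(X,\cO(NO))\subseteq H^0(X,\cO(dO))$. Then $\cW=X[N]+N(\delta-1)O$, so $W/N$ has mass $\delta$ at $\tau(O)$. The upper bound is attained for $A=\{\tau(O)\}$. The lower bound is approached by the complements of short open arcs around $\tau(O)$.

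For Theorem~\ref{thm:complete} on an arbitrary curve, choose $L$ of degree $d\geq2g$ with $L-NP\in\Theta$. Then $P$ is a Weierstrass point, and the error for $f_P$ is at least $1/(gN^2)$.

Finally, let $X$ be a Tate curve in mixed characteristic, let $q=p^k$, and let $L=\cO(qO)$. Then $\cW=X[q]$. Take $P=O$, with $x$ on the circle and $[x,y]$ of length $a=\vv(p)/(p-1)$. The points of $\cW$ retracting to $[x,y]$ are the $q$-th roots of unity $\zeta$. For $\zeta\ne1$ we have $\vv(1-\zeta)\le a$, and $\prod_{\zeta\ne1}(1-\zeta)=q$. Therefore
\[u(y)-u(x)=a\int f_P\,dW=\sum_\zeta\min\bigl(\vv(1-\zeta),a\bigr)=\Bigl(k+\frac1{p-1}\Bigr)\vv(p)=B .\]
In particular, the factor $\log d$ in the rate of convergence cannot be removed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amice} Y.~Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964), 117--180.

\bibitem{Amini} O.~Amini, \emph{Equidistribution of Weierstrass points on curves over non-Archimedean fields}, arXiv:1412.0926.

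\bibitem{AB} O.~Amini and M.~Baker, \emph{Linear series on metrized complexes of algebraic curves}, Math. Ann. \textbf{362} (2015), 55--106.

\bibitem{AGR} O.~Amini, L.~Gierczak and H.~Richman, \emph{Tropical Weierstrass points and Weierstrass weights}, arXiv:2303.07729.

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. \textbf{605} (2013), 93--121.

\bibitem{BR} M.~Baker and R.~Rumely, \emph{Harmonic analysis on metrized graphs}, Canad. J. Math. \textbf{59} (2007), 225--275.

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{Burnol} J.-F.~Burnol, \emph{Weierstrass points on arithmetic surfaces}, Invent. Math. \textbf{107} (1992), 421--432.

\bibitem{CR} T.~Chinburg and R.~Rumely, \emph{The capacity pairing}, J. Reine Angew. Math. \textbf{434} (1993), 1--44.

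\bibitem{CTT} A.~Cohen, M.~Temkin and D.~Trushin, \emph{Morphisms of Berkovich curves and the different function}, Adv. Math. \textbf{303} (2016), 800--858.

\bibitem{DR} B.~Dwork and P.~Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. \textbf{259} (1980), 559--577.

\bibitem{Faltings} G.~Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math. \textbf{119} (1984), 387--424.

\bibitem{KRZ} E.~Katz, J.~Rabinoff and D.~Zureick-Brown, \emph{Uniform bounds for the number of rational points on curves of small Mordell--Weil rank}, Duke Math. J. \textbf{165} (2016), 3189--3240.

\bibitem{Lang} S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem{Mumford} D.~Mumford, \emph{Curves and their Jacobians}, University of Michigan Press, 1975.

\bibitem{Neeman} A.~Neeman, \emph{The distribution of Weierstrass points on a compact Riemann surface}, Ann. of Math. \textbf{120} (1984), 317--328.

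\bibitem{Richman} D.~H.~Richman, \emph{The distribution of Weierstrass points on a tropical curve}, arXiv:1809.07920.

\bibitem{SV} K.-O.~St\"ohr and J.~F.~Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. \textbf{52} (1986), 1--19.

\bibitem{Zhang} S.~Zhang, \emph{Admissible pairing on a curve}, Invent. Math. \textbf{112} (1993), 171--193.

\end{thebibliography}

\end{document}
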